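\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\title{The maximal particle energy of the quantum ideal gas\\
with fixed energy and fixed number of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CP}{\mathcal{P}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Li}{Li}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{definition*}{Definition}

\begin{document}
\maketitle

\begin{abstract}
We study the largest energy of a particle in a uniformly chosen state of the
$d$-dimensional ideal Bose gas with $N$ particles and total energy $n$. We
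prove that it has Gumbel fluctuations, with an explicit normalization, whenever
$n$ and $N$ tend to infinity. No relation between $n$ and $N$ is assumed, so
the classical, quantum, critical and condensed regimes are all covered, in
every dimension. The theorem of Vershik and Yakubovich concerns the ensemble in
which neither quantity is fixed, and that of Mutafchiev the ensemble in which
only the energy is fixed.

We also treat a general class of colored partitions, their order statistics,
and the Fermi gas. For $N\to\infty$ fermions in dimension $d\ge5$, the Gumbel
law holds if and only if the excitation energy grows faster than $N^{1-2/d}$.
\end{abstract}

\section{Introduction}
A configuration of the ideal Bose gas on a $d$-dimensional torus is a finite
multiset of momenta $p\in\BZ^d$, and the energies $|p|^2$ form a partition of
the total energy. Vershik and Yakubovich~\cite{VY} proved that in the grand
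canonical ensemble the largest of these energies, suitably rescaled, has the
limiting distribution function $e^{-e^{-t}}$ of Gumbel. In an isolated gas,
however, both the energy and the number of particles are conserved. In this
paper we solve the problem for such a gas, over the whole range of the two
parameters (Theorem~\ref{thm-gas} below).

For uniform partitions of an integer the Gumbel law is due to Erd\H{o}s and
Lehner~\cite{EL}. Fristedt~\cite{Fr} and Pittel~\cite{Pi} compared the large
summands of such partitions with independent variables in total variation.
For colored partitions it was conjectured in~\cite{VY} that the Gumbel law
survives when the energy is fixed, and Mutafchiev~\cite{Mu} proved this under
the conditions of Meinardus. In these results the number of summands is free.
Ordinary partitions with a restricted number of summands have been studied in
several ranges of the parameters, see~\cite{Sz,VY01,JW}. For partitions into
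distinct powers, Peyen, Bogachev and Martin~\cite{PBM} obtained the Gumbel law
under a Boltzmann measure with slowly growing expected length; there weight
and length are prescribed only on average. We know of no earlier limit theorem
for the maximal energy of the $d$-dimensional gas under both exact constraints.

The second constraint creates two difficulties. In the degenerate gas, the
grand canonical number of particles is no longer Gaussian, and its limiting
density can be discontinuous. In the dilute gas, $N$ may grow arbitrarily
slowly, and errors of size $e^{-N}$ are then much larger than the probability
of the event on which we condition. We overcome the first difficulty by
log-concavity, which spares us from identifying the limit in the local limit
theorem, and the second by the classical cycle expansion of the ideal gas.

Let us describe the setting. Let $b_k$, $k\ge0$, be nonnegative integers with
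$b_0\ge1$. We label the one-particle states by $\nu=0,1,\dots$ and denote their
energies by $0=k_0\le k_1\le\cdots$, the value $k$ occurring $b_k$ times. Put
$B(x)=\sum_{k\le x}b_k$. We assume that for some $\al,c>0$
\begin{itemize}
\item[(\textit{i})] $B(x)=\dfrac{c\,x^\al}{\Gamma(\al+1)}\bigl(1+o(1/\log x)\bigr)$
as $x\to\infty$;
\item[(\textit{ii})] for some integer $s\ge1/\al$, the $s$-fold convolution of
$(b_k)$ satisfies $b^{*s}_k\asymp k^{s\al-1}$ for all large $k$.
\end{itemize}
A \textit{configuration} $\la$ is a finitely supported sequence of occupation
numbers $r_\nu$, with $r_\nu\in\{0,1,2,\dots\}$ for bosons and
$r_\nu\in\{0,1\}$ for fermions. We write
\[
\CN=\sum_\nu r_\nu,\qquad \CE=\sum_\nu k_\nu r_\nu,\qquad
m(\la)=\max\bigl(\{0\}\cup\{k_\nu:r_\nu>0\}\bigr).
\]

\begin{definition*}
The \textit{microcanonical ensemble} is the set $\CP(n,N)$ of configurations
with $\CE=n$ and $\CN=N$, equipped with the uniform measure $\mu^{n,N}$.
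\end{definition*}

For bosons with $b_0=1$ these are the colored partitions of $n$ into at most
$N$ summands. In particular, $N\ge n$ gives the small canonical ensemble
of~\cite{VY,Mu}, in which only the energy is fixed.

Section~\ref{sec-equiv} contains a criterion for equivalence of ensembles, and
Section~\ref{sec-max} the limit theorem under (\textit{i}) and (\textit{ii}).
The main result is in Section~\ref{sec-gas}: \textit{in every dimension, the
maximal particle energy of the microcanonical ideal Bose gas has Gumbel
fluctuations as soon as $\min(n,N)\to\infty$}. For $dN\ge5$ this condition is
also necessary. In Section~\ref{sec-fermi} we show that the Fermi gas, which
in the setting of~\cite{VY} has the same limit as the Bose gas, now behaves
differently. We find its exact threshold for $d\ge5$; for $d\le4$ we obtain
only sufficient conditions. Section~\ref{sec-order} deals with order statistics.

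All limits are taken along arbitrary sequences of pairs $(n,N)$, and we pass to
subsequences freely. The notation $f\ll g$ means $f=O(g)$, and $\delta$ is a
positive constant which may change from line to line.

\section{Equivalence of ensembles}\label{sec-equiv}
Given a temperature $T>0$ and an activity $z>0$ (with $z<1$ for bosons), put
$q_\nu=ze^{-k_\nu/T}$. Under the grand canonical measure $\PP=\mu_{T,z}$ the
$r_\nu$ are independent, and $\PP\{r_\nu=j\}$ is proportional to $q_\nu^j$.
Conditioning $\PP$ on $\CP(n,N)$ gives $\mu^{n,N}$. We always choose $T,z$ so that
\begin{equation}\label{means}
\EE\,\CN=N,\qquad \EE\,\CE=n .
\end{equation}
The mean value map of an exponential family with an open parameter set is a
bijection onto the interior of the convex support~\cite[Ch.~9]{BN}. Hence
\eqref{means} has a unique solution when $n,N\ge1$ for bosons, and when $N\ge1$
and $n>k_0+\dots+k_{N-1}$ for fermions.

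Let $w_\nu$ be the variance of $r_\nu$, which is $q_\nu/(1-q_\nu)^2$ for bosons
and $q_\nu/(1+q_\nu)^2$ for fermions, and let $V=\sum w_\nu$. For both statistics
\begin{equation}\label{cf}
|\EE e^{itr_\nu}|^2\le\bigl(1+2w_\nu(1-\cos t)\bigr)^{-1}.
\end{equation}
For $M\le\infty$, let $\CN_M$ and $\CE_M$ be the contributions to $\CN$ and
$\CE$ of the states with $k_\nu\le M$. For an integer $N'$ put
\[
G(\theta)=\EE\bigl[e^{i\theta\CE_M};\,\CN_M=N'\bigr],\qquad
\bar q=\!\!\sum_{\nu\ge1,\,k_\nu\le M}\!\!q_\nu,\qquad
\psi(\theta)=\frac1{\bar q}\sum_{\nu\ge1,\,k_\nu\le M}\!\!q_\nu e^{i\theta k_\nu}.
\]
For bosons we can write $r_\nu=\sum_{j\ge1}jK_{\nu j}$, with independent
Poisson variables $K_{\nu j}$ of means $q_\nu^j/j$; this is the cycle
expansion. Let $K$ be the sum of the $K_{\nu1}$ with $\nu\ge1$, $k_\nu\le M$,
and let $R=\CN_M-K$. Then $K$ is Poisson with mean $\bar q$ and independent of
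$R$. Given $K$, the energies of these $K$ particles are independent, with
characteristic function $\psi$. Since $R$ contains $r_0$ as an independent
summand, we get
\begin{equation}\label{cycle}
|G(\theta)|\le\EE\bigl[|\psi(\theta)|^K;\,K+R=N'\bigr],\qquad
\max_j\PP\{R=j\}\le1-z .
\end{equation}

\begin{lemma}\label{lem-equiv}
Let $\ka\in\BR$ (with $\ka=0$ for bosons), $\tau\ge1/\pi$ and $L\to\infty$
depend on $(n,N)$, and put $x_\nu=(k_\nu-\ka)/\tau$. Call a sequence
$M\le\infty$ a cutoff if $(M-\ka)/\tau\to\infty$. Suppose that:
\begin{itemize}
\item[(a)] $\sup_\nu w_\nu x_\nu^2\ll1$ and
$\sum_\nu w_\nu(x_\nu^2+|x_\nu|^3)\ll L$;
\item[(b)] there are sets of states $I_1,I_2$, on which $x_\nu$ and $w_\nu$
are uniformly bounded, such that $\sum_{I_1}w_\nu\gg L$, $\sum_{I_2}w_\nu\gg L$,
and $1\le|x_\nu-x_{\nu'}|\le\pi$ for $\nu\in I_1$, $\nu'\in I_2$;
\item[(c)] for every cutoff and every sequence $N'\to\infty$,
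\[
\tau\sqrt{VL}\int_{1/\tau\le|\theta|\le\pi}|G(\theta)|\,d\theta\to0 .
\]
\end{itemize}
Then $\CP(n,N)$ is eventually nonempty, and for every cutoff the total
variation distance between the laws of $(r_\nu)_{k_\nu>M}$ under $\mu^{n,N}$
and under $\PP$ tends to zero.
\end{lemma}

\begin{proof}
As in~\cite{Fr,AT}, we reduce the claim to a local limit theorem. Put
\[
(X,Y)=\sum_{k_\nu\le M}(r_\nu-\EE r_\nu)f_\nu,\qquad
f_\nu=\bigl(V^{-1/2},\,x_\nu L^{-1/2}\bigr).
\]
We have $V\gg L$ by (b), and $\sum_{k_\nu>M}w_\nu(1+x_\nu^2)=o(L)$ by (a). So
the same sum over $k_\nu>M$ tends to zero in mean square. The second moments of
$(X,Y)$ are bounded, and we may assume that $(X,Y)$ converges in law to a
centered vector $(X_0,Y_0)$, the same for all cutoffs. We may also assume that
$\max_\nu w_\nu/V$ converges.

Let $(\xi,\eta)$ be the value of $(X,Y)$ corresponding to
$(\CN_M,\CE_M)=(N',n')$. We shall find $\gamma>0$, independent of the cutoff,
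such that
\begin{equation}\label{llt}
\tau\sqrt{VL}\;\PP\{\CN_M=N',\,\CE_M=n'\}\to\gamma
\qquad\text{whenever }(\xi,\eta)\to0 .
\end{equation}
This suffices. Indeed, the density of the first law in the lemma with respect
to the second is $\PP\{\CN_M=N',\CE_M=n'\}/\PP\{\CN=N,\CE=n\}$, evaluated at
$(N',n')=(N,n)-\sum_{k_\nu>M}r_\nu(1,k_\nu)$. By~\eqref{means} the
corresponding $(\xi,\eta)$ tends to zero in probability. So the density tends
to one in probability, and hence in mean.

\textit{The limit is log-concave.} We have
$\EE|r_\nu-\EE r_\nu|^3\ll w_\nu+w_\nu^{3/2}$. By (a),
\[
\sum w_\nu|f_\nu|^2\ll1,\qquad \sum w_\nu|f_\nu|^3\to0,\qquad
w_\nu|f_\nu|^2=\frac{w_\nu}V+o(1)\le\frac1{\nu+1}+o(1)
\]
uniformly in $\nu$. The last inequality holds because $w_\nu$ is nonincreasing
for bosons and bounded for fermions. Thus the third absolute moments of the
terms with $\nu\ge J$ add up to $O(J^{-1/2})+o(1)$. By Lyapunov's estimate, at
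each fixed argument the characteristic function of their sum is that close to a
Gaussian one. Along a subsequence, each term with $\nu<J$ either tends to zero,
or has $w_\nu\to\infty$ and tends to a fixed vector times a centered
exponential variable. Log-concavity of measures is preserved by convolutions
and weak limits~\cite{Bo}. Letting $J\to\infty$, we see that the law of
$(X_0,Y_0)$ is log-concave, and so is that of $Y_0$. We shall use the fact that
a log-concave density is positive at its barycenter, which is an interior point
of its support.

\textit{Fourier inversion.} The variance of $\CN_M$ is $(1+o(1))V$ and is at
most $\EE\CN_M(1+\EE\CN_M)$. So $\xi\to0$ implies $N'\sim\EE\CN_M\to\infty$.
By (c) and the substitution $\theta=v/(\tau\sqrt L)$, the left side
of~\eqref{llt} equals
\begin{equation}\label{inv}
\frac1{2\pi}\int_{|v|\le\sqrt L}W(v)e^{-iv\eta}\,dv+o(1),\qquad
W(v)=\sqrt V\,\EE\bigl[e^{ivY};\,\CN_M=N'\bigr].
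\end{equation}
Let $|v|\le\sqrt L$, $u\in\BR$ and $t_\nu=u/\sqrt V+vx_\nu/\sqrt L$. For
$\nu\in I_1$ and $\nu'\in I_2$ we have $|v|/\sqrt L\le|t_\nu-t_{\nu'}|\le\pi$.
Hence on one of the two sets all $t_\nu$ are at distance at least
$|v|/(2\sqrt L)$ from $2\pi\BZ$, and
\begin{equation}\label{gauss}
\sum_{\nu\in I_1\cup I_2}w_\nu(1-\cos t_\nu)\gg v^2\qquad\text{uniformly in }u .
\end{equation}

\textit{First case: $\lim\max_\nu w_\nu/V<1$.} Let $\varphi(u,v)$ be the
characteristic function of $(X,Y)$, so that
$W(v)=\frac1{2\pi}\int_{|u|\le\pi\sqrt V}\varphi(u,v)e^{-iu\xi}du$.
By \eqref{cf} and~\eqref{gauss}, $|\varphi|\le e^{-\delta v^2}$.
Let $I=\{\nu:|x_\nu|\le C\sqrt{L/V}\}$; these states eventually lie below the
cutoff. By (a), $\sum_{\nu\notin I}w_\nu\ll V/C^2$. So for a large constant $C$
\[
2\sum_{\nu<\nu'\text{ in }I}w_\nu w_{\nu'}\ge
\Bigl(\sum_Iw_\nu\Bigr)\Bigl(\sum_Iw_\nu-\max_\nu w_\nu\Bigr)\gg V^2 .
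\]
If $2C|v|\le|u|\le\pi\sqrt V$, then $|t_\nu|$ lies between $|u|/(2\sqrt V)$ and
$3|u|/(2\sqrt V)$ for $\nu\in I$. Then \eqref{cf} gives
$|\varphi|^2\le\prod_I(1+\delta u^2w_\nu/V)^{-1}\ll u^{-4}$. The two bounds
together show that $|\varphi|\ll e^{-\delta v^2}(1+|u|)^{-3/2}$ on the whole
domain of integration. Therefore $(X_0,Y_0)$ has a continuous density, and by
dominated convergence \eqref{inv} tends to its value at the origin, which is
positive.

\textit{Second case: $\max_\nu w_\nu/V\to1$.} The particles are then bosons,
$w_0\sim V$, and $\sqrt V\sim\EE r_0\sim(1-z)^{-1}\to\infty$. The variable
$r_0$ is independent of $(Y,\CN')$, where $\CN'=\CN_M-r_0$, so
\[
W(v)=\sqrt V(1-z)\,\EE\bigl[e^{ivY}z^{N'-\CN'};\,\CN'\le N'\bigr].
\]
Since $\CN'$ has variance $o(V)$, we have $(1-z)(N'-\CN')\to1$ in probability.
Thus $W(v)\to e^{-1}\EE e^{ivY_0}$. Moreover, $0\notin I_1\cup I_2$ and
$q_\nu\asymp w_\nu$ on $I_1\cup I_2$, so \eqref{gauss} gives
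\[
\bar q\,(1-|\psi(\theta)|)=\min_\sigma\sum_{\nu\ge1,\,k_\nu\le M}
q_\nu\bigl(1-\cos(\sigma+\theta k_\nu)\bigr)\gg v^2 .
\]
By~\eqref{cycle},
$|W(v)|\ll\EE|\psi|^K=e^{-\bar q(1-|\psi|)}\le e^{-\delta v^2}$. Hence $Y_0$
has a continuous density, and \eqref{inv} tends to $e^{-1}$ times its value at
zero, which is again positive.
\end{proof}

\section{Maximal summand}\label{sec-max}
In this section the particles are bosons. Let
$\Li_\al(z)=\sum_{j\ge1}z^jj^{-\al}$. Define $T_*>0$ and $z_*\in(0,1]$ by
\begin{equation}\label{state}
n=\al c\,T_*^{\al+1}\Li_{\al+1}(z_*),\qquad
N\ge c\,T_*^{\al}\Li_\al(z_*),\text{ with equality if }z_*<1 .
\end{equation}
We shall see that the solution exists and is unique. Put
\[
L_*=c\,z_*T_*^\al,\qquad A(L)=\log L+(\al-1)\log\log L-\log\Gamma(\al).
\]

\begin{theorem}\label{thm-max}
Assume (i) and (ii), and let $n\to\infty$ and $N\to\infty$ in an arbitrary way.
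Then $\CP(n,N)$ is eventually nonempty, $L_*\asymp\min(N,n^{\al/(\al+1)})$, and
for all $t\in\BR$
\[
\mu^{n,N}\bigl\{\la:m(\la)/T_*-A(L_*)\le t\bigr\}\to e^{-e^{-t}}.
\]
\end{theorem}

\begin{proof}
We first work with the solution $T,z$ of~\eqref{means} and with $L=czT^\al$.
Put $\Theta(\beta)=\sum b_ke^{-\beta k}$. Partial summation and (\textit{i})
give, as $\beta\to0$,
\begin{equation}\label{theta}
\frac{\Theta(\beta)}{c\beta^{-\al}}=1+o\Bigl(\frac1{|\log\beta|}\Bigr),\qquad
\frac{-\Theta'(\beta)}{\al c\beta^{-\al-1}}=1+o\Bigl(\frac1{|\log\beta|}\Bigr).
\end{equation}
Since $x/(e^x-1)\le e^{-x/2}$, we have $n\le zT\,\Theta(1/(2T))$, so
$T\to\infty$. It follows that $n\asymp TL$ and $L\ll\min(N,T^\al)$. Also
$N\ll L$ if $z\le1/2$, while $L\asymp T^\al$ if $z>1/2$. Hence
$L\asymp\min(N,n^{\al/(\al+1)})\to\infty$.

We apply Lemma~\ref{lem-equiv} with $\ka=0$ and $\tau=T$. Condition (a) follows
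from $w_\nu x_\nu^2\ll ze^{-x_\nu/2}$. Condition (b) holds with
\begin{equation}\label{sets}
I_1=\{\nu:1<x_\nu\le2\},\qquad I_2=\{\nu:3<x_\nu\le4\}.
\end{equation}
To check (c), let $\psi_0(\theta)=\Theta(1/T-i\theta)/\Theta(1/T)$. The law
with characteristic function $\psi_0^s$ has atoms
$b_k^{*s}e^{-k/T}\Theta(1/T)^{-s}$. By (\textit{ii}) these are $O(1/T)$ for all
$k$, and are $\gg1/T$ for $T\le k\le2T$. So this law dominates a fixed multiple
of the uniform law on the integers of $[T,2T]$, whence $|\psi_0|\le1-\delta$
for $1/T\le|\theta|\le\pi$. For any cutoff we have
$\bar q\sim z\Theta(1/T)\sim L$. Thus $\psi=\psi_0+o(1)$ uniformly, and the
atoms corresponding to $\psi^s$ are also $O(1/T)$. By Parseval's identity,
there is a constant $\rho<1$ such that
\begin{equation}\label{psi}
\max_{1/T\le|\theta|\le\pi}|\psi(\theta)|\le\rho,\qquad
\int_{-\pi}^\pi|\psi(\theta)|^{2s}\,d\theta\ll\frac1T .
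\end{equation}
We have $V\ll L/(1-z)^2$. Splitting~\eqref{cycle} according to whether
$K\ge2s$, we obtain
\begin{equation}\label{minor}
T\sqrt{VL}\int_{1/T\le|\theta|\le\pi}|G|\,d\theta\ll
L\,\EE\rho^K+\frac{TL}{1-z}\,\PP\{K<2s,\,K+R=N'\}.
\end{equation}
The first term is at most $Le^{-\delta L}$. If $L\ge T^{\al/4}$, the second is
at most $TL\,\PP\{K<2s\}\ll TLe^{-L/2}\to0$. If $L<T^{\al/4}$, put
$y=T^{\al/4}$. Then $yz\ll T^{-\al/2}$ and
\[
\log\EE y^R\le yz+\sum_{j\ge2}(yz)^j\,\Theta(1/T)\ll1 .
\]
Hence $\PP\{R>N'-2s\}\ll T^{-\al(N'-2s)/4}$. This is smaller than any fixed
power of $1/T$, however slowly $N'$ grows. So (c) holds.

Next we compute the grand canonical law of the maximum, as in~\cite{VY}. Put
\begin{equation}\label{Lambda}
\Lambda(M)=\sum_{k_\nu>M}q_\nu
=ze^{-M/T}\int_0^\infty\bigl(B(M+vT)-B(M)\bigr)e^{-v}\,dv .
\end{equation}
Let $M=Tu$ with $u=A(L)+t$. Then $u\to\infty$ and $u\ll\log T$. By
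(\textit{i}), uniformly in $v\ge0$,
\[
B(M+vT)-B(M)=\frac{cT^\al}{\Gamma(\al+1)}
\Bigl((u+v)^\al-u^\al+o\bigl(u^{\al-1}(1+v)^\al\bigr)\Bigr).
\]
Therefore $\Lambda(M)\sim Lu^{\al-1}e^{-u}/\Gamma(\al)\to e^{-t}$. The
$q_\nu$ in~\eqref{Lambda} tend to zero uniformly, so
$\PP\{m(\la)\le M\}=\prod_{k_\nu>M}(1-q_\nu)\to e^{-e^{-t}}$.
Lemma~\ref{lem-equiv} transfers this limit to $\mu^{n,N}$.

Since $A(L)\ll\log T$, it remains to show that $T_*/T=1+o(1/\log T)$ and
$z_*/z\to1$. Consider
\[
y(z)=\log\Li_{\al+1}(z),\qquad h(z)=\log\Li_\al(z)-\tfrac{\al}{\al+1}\,y(z).
\]
We have $dy/d\log z\ge1$ and $h(0+)=-\infty$. By the Cauchy--Schwarz inequality,
\[
\frac{dh}{dy}=\frac{\Li_{\al-1}\Li_{\al+1}}{\Li_\al^2}-\frac\al{\al+1}
\ge\frac1{\al+1}.
\]
So there is a nondecreasing Lipschitz function $\Phi$ on $\BR$ with
$\Phi(h(z))=y(z)$, which equals $y(1)$ on $[h(1),\infty)$ if $h(1)<\infty$.
After elimination of $T_*$, the system~\eqref{state} reads $y(z_*)=\Phi(h_*)$,
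where $h_*=\log\frac Nc-\frac\al{\al+1}\log\frac n{\al c}$. This proves
existence and uniqueness.

The equations~\eqref{means} are $n=-\sum_jz^j\Theta'(j/T)$ and
$N=\sum_jz^j\Theta(j/T)$. In the second sum we decrease $z$ to
$z_1=\min(z,1-T^{-1/4})$. For $j\le\sqrt T$ we use~\eqref{theta}. For
$j>\sqrt T$ we use the bounds $-\Theta'(\beta)\ll\beta^{-\al-1}$, valid for all
$\beta>0$, and $z_1^j\Theta(j/T)\ll z_1^jT^\al$. This gives
\[
n=\al cT^{\al+1}\Li_{\al+1}(z)\bigl(1+o(\tfrac1{\log T})\bigr),\qquad
N\ge cT^\al\Li_\al(z_1)\bigl(1+o(\tfrac1{\log T})\bigr),
\]
with equality in the second relation if $z_1=z$. In that case
$h_*=h(z)+o(1/\log T)$. If $z_1<z$, then $y(z_1)$, $y(z)$ and $y(1)$ differ by
$O(T^{-\delta})$, because $\Li_{\al+1}$ is H\"older continuous. So
$h_*\ge h(z_1)-o(1/\log T)$, and $y(z_1)-o(1/\log T)\le y(z_*)\le y(1)$. In
both cases $y(z_*)=y(z)+o(1/\log T)$. This gives $z_*/z\to1$, and comparing
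the two formulas for $n$ gives $T_*/T=1+o(1/\log T)$.
\end{proof}

\section{The quantum ideal gas}\label{sec-gas}
For the $d$-dimensional gas the states are the vectors of $\BZ^d$, and
$b_k=j_d(k)$ is the number of $p\in\BZ^d$ with $|p|^2=k$. We use the classical
estimate (see~\cite{Gr})
\begin{equation}\label{jd}
j_D(k)\asymp k^{D/2-1}\qquad(D\ge5,\ k\ge1).
\end{equation}

\begin{theorem}\label{thm-gas}
Let $d\ge1$, and let $\mu^{n,N}$ be the uniform measure on the multisets of $N$
vectors of $\BZ^d$ with total energy $n$. Define $T_*$ and $L_*$ as in
Section~\ref{sec-max}, with $\al=d/2$ and $c=\pi^{d/2}$. Then for all $t\in\BR$
\[
\lim_{\min(n,N)\to\infty}\mu^{n,N}\Bigl\{\la:\frac{m(\la)}{T_*}-\log L_*
-\tfrac{d-2}2\log\log L_*+\log\Gamma(\tfrac d2)\le t\Bigr\}=e^{-e^{-t}}.
\]
Conversely, if some affine rescaling of $m(\la)$ tends to the Gumbel law along
a sequence of nonempty ensembles with $dN\ge5$, then $\min(n,N)\to\infty$.
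\end{theorem}

\begin{proof}
Condition (\textit{i}) follows from the elementary estimate
$B(x)=\pi^\al x^\al/\Gamma(\al+1)+O(x^{\al-1/2})$. Condition (\textit{ii})
holds with $s=5$, by~\eqref{jd} and $b^{*5}_k=j_{5d}(k)$. So
Theorem~\ref{thm-max} applies.

For the converse, suppose that $n$ or $N$ is constant along a subsequence. If
$n$ is constant, or if $N=1$, then $m(\la)$ takes a bounded number of values
and has no continuous limit law. Let $N\ge2$ be fixed and $n\to\infty$. Since
$dN\ge5$, the integer points on the sphere of radius $\sqrt n$ in $\BR^{dN}$
become equidistributed~\cite{Po}. In particular, the $N$-tuples with two equal
vectors form a vanishing proportion, so ordered and unordered tuples give the
same limit. Thus $m(\la)/n$ tends in law to the largest coordinate of a
Dirichlet vector with $N$ parameters $d/2$. This law is bounded and
nondegenerate, and the convergence of types theorem excludes a Gumbel limit.
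\end{proof}

The normalization simplifies at the two ends of the range. If
$N^{d/2+1}\log N=o(n^{d/2})$, then $z_*=o(1/\log N)$, and we may take
\[
T_*=\frac{2n}{dN},\qquad L_*=N .
\]
At the other end, put $T_1=\bigl(2n/(d\pi^{d/2}\zeta(d/2+1))\bigr)^{2/(d+2)}$.
If $d\ge3$ and $N\ge\zeta(d/2)(\pi T_1)^{d/2}$, which is the regime of
Bose--Einstein condensation, then $z_*=1$ and
\[
T_*=T_1,\qquad L_*=(\pi T_1)^{d/2}.
\]
When $N\ge n$ these values may be used in every dimension, since then
$1-z_*\ll n^{-2/(d+2)}$. This special case is the small canonical limit law
considered in~\cite{VY,Mu}.

\begin{remark*}
If the state $p=0$ is excluded, we get partitions of $n$ with exactly $N$
positive summands. Subtracting one from each summand leads to $b_k=j_d(k+1)$
and total energy $n-N$. Now (\textit{ii}) holds with $s=6$, because
$b_k^{*6}=j_{6d}(k+6)+O(j_{5d}(k+6))$. So the Gumbel law holds whenever
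$N\to\infty$ and $n-N\to\infty$. Theorem~\ref{thm-max} also applies to the
harmonic trap, where $b_k=\binom{k+d-1}{d-1}$, $\al=d$ and $c=s=1$.
\end{remark*}

\section{The Fermi gas}\label{sec-fermi}
Now let $\mu^{n,N}$ be the uniform measure on the $N$-element subsets of
$\BZ^d$ with energy $n$, and keep $\al=d/2$. The natural parameter is the
excitation energy $Q=n-(k_0+\dots+k_{N-1})$. Fix $\eps\in(0,1/10)$ and define
\[
\begin{array}{c|ccccc}
d&1&2&3&4&\ge5\\ \hline
Q_d(N)&N^{9/5+4\eps}&N^{7/10+2\eps}&N^{1/3+4\eps/3}
&N^{1/2}(\log\log N)^2&N^{1-2/d}\rule{0pt}{11pt}\\
\rho_d(x)&x^{7/10+\eps}&x^{7/20+\eps}&x^\eps&\log\log x&1
\end{array}
\]
Note that $Q_d(N)\asymp x^{\al-1}\rho_d(x)^2$ when $x\asymp N^{1/\al}$.

\begin{theorem}\label{thm-fermi}
Let $N\to\infty$ and $Q/Q_d(N)\to\infty$. Let $T,z$ solve~\eqref{means}, and
let $a$ be the largest root of $\pi^\al zT\,a^{\al-1}e^{-a/T}=\Gamma(\al)$.
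Then the ensemble is eventually nonempty, and for all $t\in\BR$
\[
\mu^{n,N}\bigl\{\la:m(\la)\le a+tT\bigr\}\to e^{-e^{-t}}.
\]
For $d\ge5$ the condition on $Q$ is necessary: if $N\to\infty$ and
$Q=O(N^{1-2/d})$ along a sequence of nonempty ensembles, then no affine
rescaling of $m(\la)$ has a continuous limit law.
\end{theorem}

We need to count lattice points in thin shells. The case $d=4$ of the next
lemma is in essence a result of Erd\H{o}s~\cite{Er} on divisor sums.

\begin{lemma}\label{lem-shell}
If $x\to\infty$, $\rho_d(x)=o(h)$ and $h=o(x)$, then
$B(x+h)-B(x)\sim\pi^\al x^{\al-1}h/\Gamma(\al)$.
\end{lemma}

\begin{proof}
For $d=1$, $d=2$ and $d\ge5$ this follows from the classical remainders $O(1)$,
$O(x^{1/3})$ and $O(x^{\al-1})$ in the formula for $B(x)$, see~\cite{Gr}.

Let $d=4$. By Jacobi's formula $j_4(k)=8k(F(k)-F(k/4))$, where
$F(k)=\sum_{l\mid k}1/l$ and $F=0$ off the integers. Let $\Pi$ be the set of
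primes dividing some integer in $(x,x+h]$. It contains all primes up to $h$
and has $O(h\log x)$ elements. Summing over all $l$ composed of primes from
$\Pi$, and using Mertens' estimate for $\prod_{p\in\Pi}(1-1/p)^{-1}$, we get
\[
\sum_{x<k\le x+h}F(k)=\sum_l\frac1l\Bigl(\frac hl+O(1)\Bigr)
=\zeta(2)h+O\bigl(\log(h\log x)\bigr)\sim\zeta(2)h .
\]
Applying this also with $x/4$ and $h/4$ gives $\sum j_4(k)\sim\pi^2xh$.

Let $d=3$. We use the exact formula~\cite{Ba}
\[
j_3(k)=2\pi\sqrt k\,\mathfrak S(k),\qquad
\mathfrak S(k)=\lim_{y\to\infty}\mathfrak S_y(k),\qquad
\mathfrak S_y(k)=\prod_{p\le y}\sum_{j\ge0}S_{p^j}(k),
\]
where
$S_q(k)=\sum_{l\bmod q,\,(l,q)=1}
\bigl(\frac1q\sum_{r\bmod q}e^{2\pi ilr^2/q}\bigr)^3e^{-2\pi ilk/q}$
is multiplicative in $q$. The evaluation of Gauss sums gives
$S_q(k)\ll q^{-1/2}$ and $S_p(k)=\bigl(\frac{-k}p\bigr)/p$ for odd primes $p$.
It also gives $S_{p^j}(k)=0$ for $j\ge2$ and $p\nmid2k$.

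Fix $U>2/\eps$ and put $y=(\log8x)^{8U}$. By~\cite[Proposition~2.2]{GS}, all
but at most $(8x)^{2/U}$ primitive characters $\chi$ of conductor at most $8x$
satisfy
\[
\prod_{p>y}(1-\chi(p)/p)^{-1}=1+O(1/\log x).
\]
Apply this to the character of $\mathbb Q(\sqrt{-k})$. The primes $p>y$
dividing $k$ contribute a factor $1+O(\log x/y)$. So
$\mathfrak S(k)=(1+o(1))\mathfrak S_y(k)$ uniformly on $(x,x+h]$, unless the
squarefree part of $k$ lies in an exceptional set of size $(8x)^{2/U}$. There
are $O(x^{2/U}(1+h/\sqrt x))$ exceptional $k$. Both $\mathfrak S(k)$ and
$\mathfrak S_y(k)$ are nonnegative and at most $x^{o(1)}$, so these $k$
contribute $o(h)$.

It remains to prove $\sum_{x<k\le x+h}\mathfrak S_y(k)\sim h$. Expand the
product as a sum of $S_q(k)$. The term $q=1$ gives $h+O(1)$. For $q>1$ the
function $S_q$ has period $q$ and mean zero, so the terms with $1<q\le\sqrt h$
give $O(h^{3/4})$. With $\eta=1/(32U)$, Rankin's trick bounds the remaining
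terms, for each $k$, by
\[
h^{-\eta/2}\prod_{p\le y}\bigl(1+O(p^{2\eta-1})\bigr)
\le h^{-\eta/2}e^{O(\sqrt{\log x})}=o(1).\qedhere
\]
\end{proof}

Lemma~\ref{lem-shell}, monotonicity and the bound $B(x)\ll x^\al$ imply that,
for large $x$, $\rho_d(x)\le h\le x$ and $v\ge0$,
\begin{equation}\label{shell}
\#\{\nu:|k_\nu-x|\le vh\}\ll(1+v)^{\al+1}x^{\al-1}h .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-fermi}]
By~\eqref{cf}, for fermions
\begin{equation}\label{D}
|G(\theta)|\le e^{-\delta D(\theta)},\qquad
D(\theta)=\min_\sigma\sum_{k_\nu\le M}w_\nu\bigl(1-\cos(\sigma+\theta k_\nu)\bigr).
\end{equation}
We may assume that either $z=O(1)$ or $z\to\infty$.

\textit{Bounded activity.} Here $w_\nu\asymp\EE r_\nu\asymp q_\nu$. So
$T\to\infty$ and $L=\pi^\al zT^\al\asymp N\asymp V$. With $\ka=0$ and $\tau=T$,
conditions (a), (b) and the estimates~\eqref{psi} hold as before. If
$L\ge T^{\al/4}$, then (c) follows from~\eqref{D}, since
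$D\gg\bar q(1-|\psi|)\gg L$. If $L<T^{\al/4}$, then $z\to0$. The coefficients of
$\log(1+x)$ and $-\log(1-x)$ agree up to sign, so the first bound
in~\eqref{cycle} holds for the fermionic $G$, with the bosonic $K$ and $R$, up
to the normalizing factor $\prod(1-q_\nu^2)^{-1}=O(1)$. Hence \eqref{minor}
applies and gives (c). Finally $a/T=A(L)+o(1)$, and we conclude
from~\eqref{Lambda} as in Section~\ref{sec-max}.

\textit{Large activity.} Put $\ka=T\log z$, so that $T=o(\ka)$. From
$B(\ka)/2\le N\le B(2\ka)+\Theta(1/(2T))$ we get $\ka\asymp N^{1/\al}$. Put
$g=\ka^{\al-1}$, and note that $w_\nu\asymp e^{-|k_\nu-\ka|/T}$.
By~\eqref{means}, for every real $x$,
\begin{equation}\label{Q}
Q=\sum_{\nu\ge N}(k_\nu-x)\EE r_\nu+\sum_{\nu<N}(x-k_\nu)(1-\EE r_\nu).
\end{equation}
Take $x=\ka$, drop the negative terms, and use~\eqref{shell} with
$h=\max(T,\rho_d(\ka))$. This gives
$Q\le\sum|k_\nu-\ka|e^{-|k_\nu-\ka|/h}\ll gh^2$. By the assumption on $Q$, we
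must have $T/\rho_d(\ka)\to\infty$. Now Lemma~\ref{lem-shell}
and~\eqref{shell} give (a) and (b) with $\tau=T$, $L=gT\asymp V$ and the
sets~\eqref{sets}.

Let $\|\cdot\|$ be the distance to $2\pi\BZ$. By~\eqref{D}, condition (c)
follows once we show that, for all $\sigma$ and $1/T\le|\theta|\le\pi$,
\begin{equation}\label{phase}
\sum_{\ka\le|p|^2\le\ka+T}\bigl\|\sigma+\theta|p|^2\bigr\|^2\gg\ka^\delta .
\end{equation}

Let $d\ge3$. By the theorems of Gauss and Siegel, $j_d(k)\ge j_3(k)\gg k^{1/4}$
for $k\equiv1,2\pmod4$. So one such $k$ in $[\ka,\ka+T]$ with
$\|\sigma+\theta k\|\ge1/10$ is enough. If there were none, two consecutive
integers would give $|\theta|<1/5$. The gaps between these $k$ are at most $3$,
so all their phases would be within $1/10$ of the same multiple of $2\pi$.
Then $|\theta|(T-6)<1/5$, which is false for large $T$.

Let $d\le2$. We use a single row of the shell. For $d=1$ put $\ka'=\ka$. For
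$d=2$ fix the second coordinate $p_2=\lfloor\sqrt{\ka-T}\rfloor$ and put
$\ka'=\ka-p_2^2$, so that $T\le\ka'\ll T+\sqrt\ka$. The shell contains the
points with first coordinate $P+j$, $0\le j\le H$, where
$P=\lceil\sqrt{\ka'}\rceil$ and $H\asymp T/P\ll P$. The choice of $\rho_d$
ensures that $H^5/P^2\asymp T^5/P^7\gg\ka^{5\eps}$; in particular
$H\gg\ka^\eps$. The phases along the row are $f(j)=\sigma'+\theta(P+j)^2$.

Suppose that $\sum_j\|f(j)\|^2\le\ka^{\eps/2}$, and put
$\eta=\ka^{\eps/4}H^{-1/2}\to0$. Averaging the identity
\[
f(j+l+l')-f(j+l)-f(j+l')+f(j)=2\theta ll'
\]
over $j\le H/2$ gives $\|2\theta ll'\|\ll\eta$ for $1\le l,l'\le H/4$. If
$\|lx\|\le\eta'<1$ for $l=1,\dots,l_0$, then $\|x\|\le\eta'/l_0$, by induction
on $l_0$. Using this twice, we get $\|2\theta\|\ll\eta/H^2=o(1/P)$. So $\theta$
is within $o(1/P)$ of $\pm\pi$ or of $0$. In the first case the increments
$f(j+1)-f(j)=\theta(2P+2j+1)$ equal $\pi+o(1)$ modulo $2\pi$. In the second
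case they have one sign and size $\asymp|\theta|P=o(1)$, and their sum has size
$\asymp|\theta|T\ge1$. In both cases $\|f(j)\|\gg1$ for a positive proportion
of the $j$. Then $\sum_j\|f(j)\|^2\gg H\gg\ka^\eps$, a contradiction. This
proves~\eqref{phase}.

Since $L\to\infty$, the equation for $a$ shows that $(a-\ka)/T\to\infty$ and
$a-\ka\ll T\log\ka$. In particular $\rho_d(a)=o(T)$ and $T=o(a)$. Apply
Lemma~\ref{lem-shell} to the integrand in~\eqref{Lambda}, with~\eqref{shell}
for domination. This gives $\Lambda(a+tT)\to e^{-t}$, and hence
$\PP\{m(\la)\le a+tT\}=\prod_{k_\nu>a+tT}(1+q_\nu)^{-1}\to e^{-e^{-t}}$.
Lemma~\ref{lem-equiv} completes the proof of the first assertion.

\textit{Necessity.} Let $d\ge5$ and $Q\ll N^{1-2/d}$. As $m(\la)$ is an
integer, it suffices to show that along a subsequence it is tight after a
shift. If $Q$ is bounded, this follows from $k_{N-1}\le m(\la)\le k_{N-1}+Q$.
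So let $Q\to\infty$. If $T\to\infty$, then in both cases above (b) holds with
$\tau=T$ and $L\gg N^{1-2/d}$. Formula~\eqref{Q} with $x=k_{N-1}$ then gives
$Q\ge\sum|k_\nu-x|w_\nu\gg TL$, a contradiction. Thus $T=O(1)$, $z\to\infty$,
and again $\ka=T\log z\asymp N^{1/\al}$.

Let $k'$ and $k''$ be the nearest and the second nearest integers to $\ka$, and
put $L=ge^{-|k''-\ka|/T}$. For an integer $k\ne k'$ we have
$|k-\ka|-|k''-\ka|\ge|k-k'|-1$. So by~\eqref{jd}
\begin{equation}\label{levels}
b_ke^{-|k-\ka|/T}\ll L\,|k-k'|^\al e^{-\delta|k-k'|}.
\end{equation}
Formula~\eqref{Q} with $x=k'$ now gives $Q\ll L$, so $L\to\infty$. We apply
Lemma~\ref{lem-equiv} with $k'$ in place of $\ka$ and with $\tau=1/\pi$.
Condition (a) follows from~\eqref{levels} and $T=O(1)$, condition (b) holds for
the two levels $k'$ and $k''$, and (c) is void.

For integers $M\ge k'$ we have $\Lambda(M)\asymp zM^{\al-1}e^{-(M+1)/T}$. So
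$\Lambda(M+h)/\Lambda(M)\to0$ uniformly as $h\to\infty$. Let $M_0$ be the least
integer $M\ge k'$ with $\Lambda(M)\le1$, and let $\omega\to\infty$ be any
sequence of integers. Then $\PP\{m(\la)>M_0+\omega\}\le\Lambda(M_0+\omega)\to0$.
If $M_0\ge k'+2\omega$, then also
$\PP\{m(\la)\le M_0-\omega\}\le e^{-\Lambda(M_0-\omega)/2}\to0$. Both
statements pass to $\mu^{n,N}$ by Lemma~\ref{lem-equiv}. If $M_0<k'+2\omega$,
note that $N\ge B(k'-1)-O(g)$ by~\eqref{levels}. Then \eqref{jd} gives
$m(\la)\ge k_{N-1}\ge k'-O(1)\ge M_0-3\omega$ on the whole ensemble. Hence
$\mu^{n,N}\{|m(\la)-M_0|>3\omega\}\to0$ for every $\omega\to\infty$, which is
tightness.
\end{proof}

\section{Order statistics}\label{sec-order}
We return to bosons and list the particle energies as
$m_1(\la)\ge m_2(\la)\ge\cdots$, completed by zeros. The joint law found
in~\cite{VY} persists under both constraints. Moreover, the two ensembles agree
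on a growing number of the largest summands.

\begin{theorem}\label{thm-order}
Under the assumptions of Theorem~\ref{thm-max}, let
$\ell=o\bigl(\min(N,n^{\al/(\al+1)})\bigr)$, and let $T,z$ solve~\eqref{means}.
Then the total variation distance between the laws of $(m_1,\dots,m_\ell)$
under $\mu^{n,N}$ and under $\mu_{T,z}$ tends to zero. For fixed $\ell$, the
vector $\bigl(m_j/T_*-A(L_*)\bigr)_{j\le\ell}$ converges under $\mu^{n,N}$ to
the law with density $\exp(-e^{-t_\ell}-t_1-\dots-t_\ell)$ on
$\{t_1>\dots>t_\ell\}$.
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{sec-max}, so that $\ell=o(L)$. For each
fixed $u$ we have $\Lambda(uT)\gg L$. So there is a cutoff $M$ with
$\Lambda(M)/\ell\to\infty$. Under $\PP$ the number of particles above $M$ has
mean and variance $(1+o(1))\Lambda(M)$, and hence exceeds $\ell$ with
probability tending to one. On this event $(m_1,\dots,m_\ell)$ is a function
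of $(r_\nu)_{k_\nu>M}$, and Lemma~\ref{lem-equiv} gives the first assertion.

Under $\PP$ the occupation numbers are independent. Above the level $T(A(L)+t)$
their parameters tend to zero uniformly, and their sum tends to $e^{-t}$.
Therefore the points $m_j/T-A(L)$ converge, on every half-line $(t,\infty)$,
to the Poisson process with intensity $e^{-x}dx$. Its $\ell$ largest points
have the stated density. We replace $T,L$ by $T_*,L_*$ as in the proof of
Theorem~\ref{thm-max}.
\end{proof}

\end{document}
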